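\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\les}{\lesssim}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bp}{\mathbf p}
\newcommand{\bN}{\mathbf N}

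\title[DNLS with nonvanishing boundary conditions in $H^{1/2}$]
{Well-posedness down to $H^{1/2}$ for the derivative nonlinear Schr\"odinger equation with nonvanishing boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the derivative nonlinear Schr\"odinger equation on the line for $H^s$ perturbations of a bounded background that need not decay. Molinet and Tanaka proved unconditional local well-posedness for $s>3/4$, with a restriction on the coefficients or on the background when $s<1$. We prove it for every $s>1/2$, without these restrictions. We also prove well-posedness at $s=1/2$, where uniqueness is unconditional if the nonlinearity is in divergence form and holds in $L^\infty_tH^{1/2}_x\cap L^1_tL^\infty_x$ otherwise. The same range is obtained in Zhidkov spaces. The proof uses a gauge transformation with unbounded phase and a single normal form reduction.
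\end{abstract}

\maketitle

\section{Introduction}

This paper is about solutions of the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{eq1}
 i\p_tv+\p_x^2v=i\la|v|^2\p_xv+i\mu v^2\p_x\bar v,\qquad x\in\R,
\end{equation}
that need not tend to zero as $|x|\to\infty$. The coefficients $\la,\mu$ are real and $v$ is complex valued. For $\la=2\mu$ the nonlinearity is $i\mu\p_x(|v|^2v)$, and \eqref{eq1} is the integrable model for Alfv\'en waves \cite{KN}. Dark solitons, kinks and periodic waves are natural examples of non-decaying solutions.

\subsection{Settings}

Gauge transformations create a quintic term, so we allow one from the start. For $\bp=(\la,\mu,\nu)\in\R^3$, put
\[
 \cL:=\p_t-i\p_x^2,\qquad F_\bp(v):=\la|v|^2\p_xv+\mu v^2\p_x\bar v+i\nu|v|^4v .
\]
Then \eqref{eq1} is the equation $\cL v=F_\bp(v)$ with $\nu=0$. Following Molinet and Tanaka \cite{MT}, we write $v=\psi+u$ with $\psi$ given, and study
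\begin{equation}\label{eq2}
 \cL u=F_\bp(\psi+u)-F_\bp(\psi)-\Psi,\qquad \Psi:=\cL\psi-F_\bp(\psi).
\end{equation}
Throughout the paper, $s\ge1/2$ and $r>s+1$ are fixed, and $\cC^\rho=B^\rho_{\infty,\infty}(\R)$ is the H\"older--Zygmund space. We call $\psi$ a \textit{background of size $K$} (for $\bp$) if
\begin{equation}\label{hyp}
 \|\psi\|_{L^\infty([0,1];\cC^r)}+\|\Psi\|_{L^\infty([0,1];H^s)}\le K .
\end{equation}
In particular, any exact solution in $L^\infty_t\cC^r$ is a background.

\subsection{Resonant and Nonresonant Interactions}\label{subs_res}

Consider the term $ac\,\p_x\bar b$, where $a,b,c$ have frequencies $\xi_1,\xi_2,\xi_3$. The output frequency is $\xi=\xi_1-\xi_2+\xi_3$, and the resonance function is
\begin{equation}\label{Omega}
 \Omega:=\xi^2-\xi_1^2+\xi_2^2-\xi_3^2=2(\xi-\xi_3)(\xi_3-\xi_2).
\end{equation}
It is symmetric in $\xi_1$ and $\xi_3$. We use the following dichotomy.

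If one of $|\xi_1|,|\xi_3|$ is much smaller than both $|\xi|$ and $|\xi_2|$, then $|\xi_2/\Omega|\sim|\xi|^{-1}$. An integration by parts in time, or normal form reduction (see \cite{BIT}), then turns the loss of one derivative into a gain of one derivative. Otherwise, one of $|\xi_1|,|\xi_3|$ is $\gtrsim|\xi_2|$ and the other is $\gtrsim|\xi|$. The derivative can then be shared between two factors in $H^{1/2}$, and a Strichartz norm is needed for the third factor only. Neither argument needs $a$ or $c$ to decay.

\subsection{Gauge Transformation}

The term $|v|^2\p_xv$ has no such structure. For decaying solutions it is removed by multiplying $v$ by $\exp(i\de\int_{-\infty}^x|v|^2dy)$ with $\de=-\la/2$ \cite{H93,HO92,Tak}; a periodic version is due to Herr \cite{Herr}. This tool is set aside in \cite{MT}, because $|\psi|^2$ and $u\bar\psi$ need not be integrable.

Integrability is in fact unnecessary. Solutions obey the local conservation law
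\begin{equation}\label{def_j}
 \p_t|v|^2=\p_xj_\bp(v),\qquad j_\bp(v):=-2\IM(\bar v\p_xv)+\frac{\la+\mu}2|v|^4 ,
\end{equation}
so there is a real function $\Phi$ with $\p_x\Phi=|v|^2$ and $\p_t\Phi=j_\bp(v)$. It is unbounded in general. However, we can split it as $\Phi=\Theta+\zeta$, where $\zeta(t)\in H^1$ and $\Theta$ is determined by $\psi$ and the initial datum alone. The function $e^{i\de\Theta}\psi$ is then a background for the gauged equation. Ionescu and Kenig \cite{IK} used a related idea for the Benjamin--Ono equation, where the phase is built from the low frequencies of the datum.

\subsection{Previous Results on Well-Posedness}

For $\psi=0$, Takaoka \cite{Tak} proved local well-posedness in $H^s(\R)$ for $s\ge1/2$. Suppose also that $\la=2\mu\neq0$. Then uniform continuity of the flow fails for $s<1/2$ \cite{BL}, although complete integrability gives global well-posedness in $L^2(\R)$ \cite{HGKNV}. Unconditional uniqueness was proved by Win \cite{Win} for $s=1$, by Mosincat and Yoon \cite{MY} for $s>1/2$, and by Kishimoto \cite{Kis} for $s=1/2$. The last two works use infinitely many normal form reductions.

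For nonzero backgrounds, Van Tin \cite{VT} treated $(\la,\mu)=(0,1)$ at integer regularities. The closest work to ours, and to our knowledge the strongest so far, is \cite{MT}. There it is assumed that $\langle\p_x\rangle^{s+1+\epsilon}\psi$ and $\p_t\psi$ are bounded and that $\Psi\in L^\infty_tH^{s+\epsilon}$ for some $\epsilon>0$, which implies \eqref{hyp}. Unconditional local well-posedness of \eqref{eq2} with $\nu=0$ is then proved by an energy method
\begin{itemize}
\item for $s\ge1$ in general;
\item for $s>3/4$ if $\la\in\{0,2\mu\}$ or if $\p_x\psi\in L^\infty_tL^1_x$.
\end{itemize}
In the Zhidkov space $Y^s=\{f\in L^\infty:f'\in H^{s-1}\}$, the result of \cite{MT} covers $s>3/4$ if $\la=2\mu$ and $s\ge1$ otherwise.

\subsection{Main Results, Difficulties and Strategy}

At $s=1/2$ we have to say what the nonlinearity means.

\begin{defn}[Solution]\label{def_sol}
Let $0<T\le1$. A solution of \eqref{eq2} on $[0,T]$ is a function $u\in L^\infty([0,T];H^{1/2})$ that satisfies \eqref{eq2} in $\cD'((0,T)\times\R)$, with the following reading of the cubic terms in $v=\psi+u$.
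\begin{itemize}
\item If $\la=2\mu$, they are read as $\mu\p_x(|v|^2v)$.
\item If $\la\ne2\mu$, we require $u\in L^1([0,T];L^\infty)$. Then $|v|^2,v^2\in L^1_tH^{1/2}_{\rm loc}$, and the products are defined by the duality between $H^{1/2}$ and $H^{-1/2}$.
\end{itemize}
\end{defn}

The extra requirement is automatic when $u\in L^\infty_tH^s$ with $s>1/2$. Solutions are continuous in time with values in $L^2$ (Proposition \ref{prop_stri}), so $u(0)$ is defined.

\begin{thm}\label{thm1}
Let $\bp\in\R^3$, $s\ge1/2$ and $r>s+1$. For all $K,R>0$ there is $T=T(K,R)\in(0,1]$ such that the following statements hold for every background $\psi$ of size $K$.
\begin{itemize}
\item (Existence) If $u_0\in H^s$ and $\|u_0\|_{H^{1/2}}\le R$, then \eqref{eq2} has a solution $u\in C([0,T];H^s)\cap L^4([0,T];L^\infty)$ with $u(0)=u_0$.
\item (Uniqueness) Two solutions on an interval $[0,T']\subset[0,1]$ with the same initial value coincide.
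\item (Continuous dependence) Let $u_{0,n}\to u_0$ in $H^s$ with $\|u_{0,n}\|_{H^{1/2}}\le R$. Let $\psi_n$ be backgrounds of size $K$ with $\psi_n\to\psi$ locally uniformly and $\Psi_n\to\Psi$ in $L^2([0,1];H^s)$. Then the corresponding solutions converge in $C([0,T];H^s)$.
\end{itemize}
In particular, \eqref{eq2} is unconditionally locally well-posed in $H^s(\R)$ for every $s>1/2$, and also for $s=1/2$ when $\la=2\mu$.
\end{thm}

Thus a nonzero background costs no regularity compared with \cite{Tak,MY,Kis}. We claim no novelty for \eqref{eq1} with $\psi=0$.

Next, let $\cY^s$ be the space with norm $\|P_1f\|_{L^\infty}+\|f'\|_{H^{s-1}}$, where $P_1$ is a smooth projection to low frequencies. For $s>1/2$ this is $Y^s$, with an equivalent norm, while $\cY^{1/2}=Y^1+H^{1/2}$.

\begin{thm}\label{thm2}
Let $\la,\mu\in\R$ and $s\ge1/2$. For every $R>0$ there is $T=T(R)>0$ such that the following statements hold.
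\begin{itemize}
\item (Existence) If $v_0\in\cY^s$ and $\|v_0\|_{\cY^{1/2}}\le R$, then \eqref{eq1} has a solution with $v(0)=v_0$ and $v-v_0\in C([0,T];H^s)$.
\item (Uniqueness) The solution is unique in $L^\infty([0,T];\cY^s)$ if $s>1/2$ or $\la=2\mu$. In the remaining case it is unique in $L^\infty([0,T];\cY^{1/2})\cap L^1([0,T];L^\infty)$.
\item (Continuous dependence) The map $v_0\mapsto v$ is continuous from this subset of $\cY^s$ to $C([0,T];\cY^s)$.
\end{itemize}
\end{thm}

For $\la=0$ and fixed $\psi$, the flow map of Theorem \ref{thm1} is Lipschitz on bounded sets (Proposition \ref{prop_wp}). Our last result shows two respects in which Theorem \ref{thm1} cannot be improved.

\begin{thm}\label{thm3}
\textup{(i)} Let $\la\ne2\mu$ and $\psi\in\cC^r$. There are $u_n\in C_c^\infty(\R)$ such that $u_n\to0$ in $H^{1/2}$ and $F_\bp(\psi+u_n)$ is unbounded in $\cD'(\R)$.

\textup{(ii)} Let $\la\ne0$, $\nu=0$, $\psi\equiv1$ and $s\ge1/2$. For any $R>0$ and any sufficiently small $T>0$, the flow map is not uniformly continuous from $\{\|u_0\|_{H^s}\le R\}$ to $C([0,T];H^s)$.
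\end{thm}

By (i), when $\la\ne2\mu$ the nonlinearity has no continuous extension to $H^s$ for $s\le1/2$. In this sense $s>1/2$ is the full range for unconditional well-posedness. We make no claim about other notions of well-posedness for $s<1/2$.

The proof of Theorem \ref{thm1} has three parts. First, we solve the case $\la=0$ by contraction, using the dichotomy of Subsection \ref{subs_res}.

Second, we show that every solution lies in the contraction space. A refined Strichartz estimate in the manner of Koch and Tzvetkov \cite{KT1} gives a little H\"older regularity. Such estimates were combined with normal forms by Mosincat and Pilod \cite{MP}, and Kishimoto \cite{Kis} used them to reach $s=1/2$. Here this regularity controls the whole nonresonant part. The resonant estimate is linear in the Strichartz norm, so the resonant part can be absorbed and no second reduction is needed.

Third, we reduce the general case to $\la=0$. The new background depends on the datum, and does so continuously only for locally uniform convergence. This is why we allow such weak convergence of backgrounds. It is also the source of Theorem \ref{thm3}(ii).

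\subsection{Plan of This Paper}

Section \ref{sec_not} introduces the function spaces. Section \ref{sec_stri} contains the Strichartz estimates and Section \ref{sec_tri} the trilinear estimates. The case $\la=0$ is solved in Section \ref{sec_zero}, and the gauge transformation is constructed in Section \ref{sec_gauge}. The three theorems are proved in Section \ref{sec_proof}.

\section{Notation, Function Spaces and Basic Estimates}\label{sec_not}

\subsection{Notation}

We always take $0<T\le1$, and we abbreviate $L^q([0,T];E)$ and $C([0,T];E)$ to $L^q_TE$ and $C_TE$. Implicit constants may depend on $s,r,\bp$. They never depend on $T$, on dyadic numbers, or on the parameter $\eta$ introduced below. We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum, and
\[
 J_x=(1-\p_x^2)^{1/2},\qquad U(t)=e^{it\p_x^2},\qquad \cI f(t)=\int_0^tU(t-t')f(t')dt'.
\]
Fix an even $\chi\in C_c^\infty([-2,2];[0,1])$ equal to $1$ on $[-1,1]$. The letters $M,N,N_j$ denote dyadic numbers $\ge1$. Let $\phi_1=\chi$ and $\phi_N(\xi)=\chi(\xi/N)-\chi(2\xi/N)$ for $N\ge2$, and let $P_N$ be the Fourier multiplier with symbol $\phi_N$. We also use $\tilde\phi_1(\xi)=\chi(\xi/2)$ and $\tilde\phi_N(\xi)=\chi(\xi/(2N))-\chi(4\xi/N)$ for $N\ge2$, so that $\tilde\phi_N\phi_N=\phi_N$.

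\subsection{Function Spaces}

To obtain an existence time that depends only on the $H^{1/2}$ norm of the datum, we use the weights $\om_N=1+\eta N^{s-1/2}$ with $\eta\in[0,1]$. They satisfy
\begin{equation}\label{omega}
 1\le\om_N\le2N^{s-1/2},\qquad \om_N\les\om_M\quad\text{if }N\les M .
\end{equation}
Let $\|f\|_{B^\sigma_p(\om)}=\|\om_NN^\sigma\|P_Nf\|_{L^p}\|_{\ell^2_N}$. With $\e:=1/100$, we define
\[
 H_\om=B^{1/2}_2(\om),\qquad A_\om=H_\om\cap B^{2\e}_\infty(\om),\qquad G_\om=B^{-1/2}_2(\om)+B^{-\e}_1(\om).
\]
Note that $\|f\|_{H_\om}\sim\|f\|_{H^{1/2}}+\eta\|f\|_{H^s}$, that $A_\om\hookrightarrow L^\infty$, and that $G_\om\hookrightarrow H^{-1}$.

On $[0,T]\times\R$ we put $S=L^\infty_TL^2\cap L^4_TL^\infty$, and we use the Banach spaces with norms
\begin{align*}
 \|w\|_{S^\sigma_\om}&=\big\|\om_NN^\sigma\|P_Nw\|_S\big\|_{\ell^2_N},\\
 \|w\|_{X_\om}&=\|w\|_{S^{1/2}_\om}+\|\cL w\|_{L^2_TG_\om},\\
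 \|w\|_{Z_\om}&=\|w\|_{L^\infty_TH_\om}+\|w\|_{L^{16}_TA_\om}+\|\cL w\|_{L^2_TG_\om},\\
 \|a\|_{\cB}&=\|a\|_{L^\infty_T\cC^{r-1}}+\|\cL a\|_{L^\infty_T\cC^{r-1}+L^\infty_TH^s}.
\end{align*}
The index $\om$ is dropped when $\eta=0$. If $w\in Z_\om$, then each $P_Nw$ is absolutely continuous with values in $L^2$. If $a\in\cB$, then each $P_Na$ is Lipschitz with values in $L^\infty$. Interpolation and Bernstein's inequality give $\|P_Nw\|_{L^{16}_TL^\infty}\les N^{3/8}\|P_Nw\|_S$. Hence
\[
 X_\om\hookrightarrow Z_\om\cap C_TH_\om .
\]

Finally, $\fA$ is the space of functions $a$ such that $\theta a\in L^p_T(H^{1/2}\cap C_0(\R))$ for all $p<\infty$ and all $\theta\in C_c^\infty(\R)$, with the corresponding seminorms. Smooth functions are dense in $\fA$.

\begin{rem}\label{rem_psi}
A background of size $K$ satisfies $\|\psi\|_\cB\le C(K)$ and belongs to $\fA$. Since $\p_t\psi\in L^\infty_t\cC^{-1}$, interpolation shows that $\psi\in C([0,1];\cC^{\rho})$ for $\rho<r$. In particular, $\psi$ and $\p_x\psi$ are continuous.
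\end{rem}

\subsection{Basic Estimates}

We use the following standard consequences of the paraproduct decomposition; see \cite[Chapter 2]{BCD}. The space $\cC^\rho$ is an algebra for $\rho>0$, and
\begin{align}
 \|fg\|_{H^\sigma}&\les\|f\|_{L^\infty}\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_{L^\infty},&&\sigma\ge0,\label{prod1}\\
 \|fg\|_{H^\sigma}&\les\|f\|_{H^{\sigma\vee1}}\|g\|_{H^\sigma},&&\sigma\ge0,\label{prod2}\\
 \|af\|_{H^\sigma}&\les\|a\|_{\cC^\rho}\|f\|_{H^\sigma},&&|\sigma|<\rho.\label{prod3}
\end{align}
By duality, \eqref{prod2} gives
\begin{equation}\label{prod4}
 \|f\p_xg\|_{H^{-1}}\les\|f\|_{H^{1/2}}\|g\|_{H^{1/2}}.
\end{equation}
It follows that $\fA$ is an algebra and that $(a,b)\mapsto a\p_xb$ is continuous from $\fA\times\fA$ to $\cD'$. By density, the Leibniz rule $a\p_x(bc)=(ab)\p_xc+(ac)\p_xb$ holds in $\fA$.

We also need two facts about exponentials. For $\sigma\ge1$, the map $\zeta\mapsto e^{i\zeta}-1$ is Lipschitz on bounded subsets of the Banach algebra $H^\sigma$. If $\Theta$ is real valued, possibly unbounded, then
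\begin{equation}\label{exp}
 \|e^{i\Theta}\|_{\cC^r}\le C(\|\Theta'\|_{\cC^r}).
\end{equation}
Indeed, $e^{i\Theta}\in W^{1,\infty}$, and each use of $(e^{i\Theta})'=i\Theta'e^{i\Theta}$ gains one derivative.

For continuous functions on $[0,T]\times\R$, we write $a_n\rightsquigarrow a$ in $\cC^\rho$ if $(a_n)$ is bounded in $L^\infty_T\cC^\rho$ and $a_n\to a$ locally uniformly. This convergence is preserved by products. If $\rho>1$, it implies $\p_xa_n\rightsquigarrow\p_xa$ in $\cC^{\rho-1}$, by interpolation.

\begin{lem}\label{lem_conv}
Let $0\le\sigma<\rho$, and let $E$ be $L^2_TH^\sigma$ or $C_TH^\sigma$. If $a_n\rightsquigarrow a$ in $\cC^\rho$ and $f_n\to f$ in $E$, then $a_nf_n\to af$ in $E$.
\end{lem}

\begin{proof}
By \eqref{prod3} and density, we may assume that $f_n=f$ is smooth and compactly supported in $x$. Then $(a_n-a)f$ tends to $0$ in $L^\infty_TL^2$ and is bounded in $L^\infty_TH^{\sigma'}$ for $\sigma<\sigma'<\rho$, so we conclude by interpolation. The same argument applied to $a(t_n)-a(t)$ shows that multiplication by $a$ preserves $C_TH^\sigma$.
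\end{proof}

\section{Refined Strichartz Estimates}\label{sec_stri}

The Strichartz estimates on the line \cite[Theorem 2.3.3]{Caz} and the bound $T\le1$ give
\begin{equation}\label{stri}
 \|U(t)f\|_S\les\|f\|_{L^2},\qquad\|\cI f\|_S\les\|f\|_{L^{4/3}_TL^p}\quad(p=1,2).
\end{equation}
Since $J_x^{-1}G_\om\subset B^{1/2}_2(\om)+B^{1/2}_1(\om)$, Minkowski's inequality yields
\begin{equation}\label{stri2}
\begin{gathered}
 \|U(t)f\|_{X_\om}\les\|f\|_{H_\om},\qquad
 \|\cI f\|_{X_\om}\les\|f\|_{L^2_TH_\om},\\
 \|\cI f\|_{S^{1/2}_\om}\les\|J_xf\|_{L^{4/3}_TG_\om}.
\end{gathered}
\end{equation}
The next estimate follows the method of \cite{KT1}. Because the nonlinearity is only integrable in time, we adapt the time intervals to the solution.

\begin{prop}\label{prop_stri}
Let $u$ be a solution of \eqref{eq2} on $[0,T]$. Then $u\in C_TH^\sigma$ for $\sigma<1/2$, and
\begin{equation}\label{refined}
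 \|P_Nu\|_{L^p_TL^\infty}\le C_uN^{-1/(2p)},\qquad4\le p\le\infty .
\end{equation}
In particular, $u\in L^{16}_TA\cap S^{1/16}$ and $\psi+u\in\fA$.
\end{prop}

\begin{proof}
With $v=\psi+u$, write
\[
 |v|^2\p_xv-|\psi|^2\p_x\psi=(|v|^2-|\psi|^2)(\p_xu+\p_x\psi)+|\psi|^2\p_xu,
\]
and similarly for $v^2\p_x\bar v$. We use \eqref{prod1}, \eqref{prod3}, \eqref{prod4} and the embeddings $H^{1/2}\hookrightarrow L^q$, $2\le q<\infty$. They give
\begin{equation}\label{weakF}
 \|F_\bp(\psi+u)-F_\bp(\psi)\|_{H^{-1}}\le C(\|\psi\|_{\cC^r},\|u\|_{H^{1/2}})(1+\|u\|_{L^\infty}).
\end{equation}
For $\la=2\mu$ the last factor can be omitted, since $|v|^2v-|\psi|^2\psi$ is bounded in $L^2$. In either case $\cL u\in L^1_TH^{-1}$. Hence $u\in C_TH^{-3/2}$. It follows that $u(t)$ is bounded in $H^{1/2}$ for all $t$, and the first claim holds by interpolation.

We have $\|P_N\cL u\|_{L^1_TL^2}\le C_uN$. So we can divide $[0,T]$ into at most $N^{3/2}+1$ intervals $I$ with $\|P_N\cL u\|_{L^1(I;L^2)}\le C_uN^{-1/2}$. On each of them, the first estimate in \eqref{stri} and Duhamel's formula give $\|P_Nu\|_{L^4(I;L^\infty)}\le C_uN^{-1/2}$. Summing fourth powers, we obtain \eqref{refined} for $p=4$. The case $p=\infty$ is Bernstein's inequality, and the other cases follow by interpolation. The last claims follow by summing over $N$, since $2\e<1/32$.
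\end{proof}

By the Leibniz rule in $\fA$, the two readings of the nonlinearity in Definition \ref{def_sol} therefore agree on solutions when $\la=2\mu$.

\section{Trilinear Estimates}\label{sec_tri}

In this section we estimate $\cN(a,b,c):=ac\,\p_x\bar b$. The function $b$ decays, but $a$ and $c$ need not.

\subsection{Preliminary Technical Estimates}

Let $\fD$ be the set of quadruples $\bN=(N,N_1,N_2,N_3)$ whose largest entry is at most $8$ times the second largest.

\begin{defn}
Consider a family of $\R$-trilinear maps $\Pi_\bN$ indexed by a subset of $\fD$. We call it \textit{admissible} if $\Pi_\bN(f_1,f_2,f_3)$ has Fourier support in $\operatorname{supp}\phi_N$ and
\[
 \|\Pi_\bN(f_1,f_2,f_3)\|_{L^p}\les\prod_{j=1}^3\|P_{N_j}f_j\|_{L^{p_j}}
 \quad\text{whenever}\quad\frac1p=\sum_{j=1}^3\frac1{p_j}\le1 .
\]
We then write $\Pi^N=\sum_{N_1,N_2,N_3}\Pi_\bN$ and $\Pi=\sum_N\Pi^N$.
\end{defn}

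Admissibility is preserved when we permute the arguments or pass to a subfamily.

\begin{lem}\label{lem_prod}
For an admissible family,
\begin{align}
 \|\Pi(f,a,b)\|_{G_\om}&\les\|f\|_{G_\om}\|a\|_{A_\om+\cC^{r-1}}\|b\|_{A_\om+\cC^{r-1}},\label{Pi1}\\
 \|\Pi^N(f,a,b)\|_{L^2}&\les\om_N^{-1}N^{-1/4}\|f\|_{H_\om}\|a\|_{H_\om+\cC^{r-1}}\|b\|_{H_\om+\cC^{r-1}}.\label{Pi2}
\end{align}
In both cases the series defining $\Pi^N$ converges absolutely in $L^2$.
\end{lem}

\begin{proof}
By trilinearity, we may assume that each argument lies in the unit ball of one summand of its space. If $a$ is in the unit ball of $\cC^{r-1}$, then \eqref{omega} gives
\begin{equation}\label{back}
 \om_MM^{1/2}\|P_Ma\|_{L^\infty}\les M^{s+1-r},
\end{equation}
which is summable in $M$.

We begin with \eqref{Pi1}. Whichever summands contain $a$ and $b$, we have
\begin{equation}\label{ab}
 \om_M\big(\|P_Ma\|_{L^\infty}+\|P_Mb\|_{L^\infty}\big)\les M^{-2\e}.
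\end{equation}
By symmetry we may restrict the sum to $N_3\le N_2$. We always place $b$ in $L^\infty$, and \eqref{ab} takes care of the sum over $N_3$.

\smallskip\noindent\underline{Case 1: $N_1>8N_2$.}
Then $N\sim N_1$. By \eqref{ab}, the contribution to $\|\Pi^N\|_{L^p}$ is $\les\sum_{N_1\sim N}\|P_{N_1}f\|_{L^p}$ for $p=1,2$. So this part is bounded in the summand of $G_\om$ that contains $f$.

\smallskip\noindent\underline{Case 2: $N_1\le8N_2$.}
Then $N\les N_2$, and hence $\om_N\les\om_{N_2}$. It suffices to bound the contribution to $\om_N\Pi^N$ in $L^1$ or in $L^2$ uniformly in $N$, because $N^{-\e}$ and $N^{-1/2}$ are square summable.

If $f\in B^{-\e}_1(\om)$, the $L^1$ norm is at most a constant times
\[
 \sum_{N_1\le8N_2}\|P_{N_1}f\|_{L^1}\,\om_{N_2}\|P_{N_2}a\|_{L^\infty}\les\sum_{N_2}N_2^{\e-2\e}\les1 .
\]
If $f\in B^{-1/2}_2(\om)$ and $a\in A_\om$, the $L^1$ norm is at most a constant times
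\[
 \sum_{N_1\le8N_2}\Big(\frac{N_1}{N_2}\Big)^{1/2}\big(N_1^{-1/2}\|P_{N_1}f\|_{L^2}\big)\big(\om_{N_2}N_2^{1/2}\|P_{N_2}a\|_{L^2}\big)\les1,
\]
by Schur's test. If $f\in B^{-1/2}_2(\om)$ and $a\in\cC^{r-1}$, the $L^2$ norm is $\les\sum_{N_2}N_2^{1/2}\om_{N_2}\|P_{N_2}a\|_{L^\infty}\les1$, by \eqref{back}. This proves \eqref{Pi1}.

For \eqref{Pi2}, note that all Littlewood--Paley pieces of $f,a,b$ are $O(1)$ in $L^\infty$. Let $M=N_1\vee N_2\vee N_3\gtrsim N$. If an argument at frequency $M$ lies in $H_\om$, we place it in $L^2$. Otherwise we use \eqref{back} for an argument at frequency $M$ and place $f$ in $L^2$. In both cases $\|\Pi_\bN\|_{L^2}\les\om_M^{-1}M^{-1/2}$. There are $O(\log^2(2M))$ triples with maximum $M$, so summing over $M\gtrsim N$ gives \eqref{Pi2}.

All the sums above were estimated term by term. Together with Bernstein's inequality, this gives the absolute convergence.
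\end{proof}

\subsection{Estimates for the Cubic Term}

The maps $P_N(P_{N_1}f_1\,\overline{P_{N_2}f_2}\,P_{N_3}f_3)$ vanish for $\bN\notin\fD$ and form an admissible family. Put
\[
 \cN_\bN(a,b,c)=P_N\big(P_{N_1}a\;\p_x\overline{P_{N_2}b}\;P_{N_3}c\big).
\]
For $a\in A_\om+\cC^{r-1}$ we have $P_{\le M}a\to a$ in $H^{1/2}_{\rm loc}\cap L^\infty$. Hence $\sum_\bN\cN_\bN$ agrees with the product $\cN$ defined by duality. Since $\|\p_xb\|_{G_\om}\les\|b\|_{H_\om}$, estimate \eqref{Pi1} gives
\begin{equation}\label{NG}
 \|\cN(a,b,c)\|_{L^8_TG_\om}\les\|a\|_{L^{16}_TA_\om+L^\infty_T\cC^{r-1}}\|b\|_{L^\infty_TH_\om}\|c\|_{L^{16}_TA_\om+L^\infty_T\cC^{r-1}}.
\end{equation}

We define the set of nonresonant interactions by
\[
 \fD_0=\{\bN\in\fD:\ 32(N_1\wedge N_3)\le N\wedge N_2\}.
\]
On $\fD\setminus\fD_0$ we have $N_1\wedge N_3\gtrsim N\wedge N_2$. Since the two largest entries are comparable, we also have $N_1\vee N_3\gtrsim N\vee N_2$ there. So we can fix a partition $\fD=\fD_0\cup\fD_1\cup\fD_3$ such that
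\[
 N_1\gtrsim N,\ N_3\gtrsim N_2\ \text{ on }\fD_1,\qquad N_3\gtrsim N,\ N_1\gtrsim N_2\ \text{ on }\fD_3 .
\]
Let $\cN=\cN_0+\cN_1+\cN_3$ be the corresponding decomposition.

\begin{prop}[Resonant interactions]\label{prop_res}
For $0<\sigma\le1/2$,
\begin{multline*}
 \|\cI\cN_1(a,b,c)\|_{S^\sigma_\om}+\|\cI\cN_3(c,b,a)\|_{S^\sigma_\om}\\
 \les_\sigma T^{1/2}\|a\|_{S^\sigma_\om+L^\infty_T\cC^{r-1}}\|b\|_{L^\infty_TH^{1/2}}\|c\|_{L^\infty_TH^{1/2}+L^\infty_T\cC^{r-1}}.
\end{multline*}
\end{prop}

\begin{proof}
By symmetry we only treat $\cN_1$. At a fixed time, Schur's test and the inequality $r-1>1/2$ give
\[
 \sum_{N_2\les N_3}\|\p_x\overline{P_{N_2}b}\,P_{N_3}c\|_{L^p}\les
 \begin{cases}\|b\|_{H^{1/2}}\|c\|_{H^{1/2}},&p=1,\\ \|b\|_{H^{1/2}}\|c\|_{\cC^{r-1}},&p=2.\end{cases}
\]
Normalize the norms of $b$ and $c$ to be $1$. By \eqref{stri} and H\"older's inequality in time,
\[
 \om_NN^\sigma\|\cI\cN_1^N\|_S\les T^{1/2}\sum_{N_1\gtrsim N}\Big(\frac N{N_1}\Big)^\sigma\om_{N_1}N_1^\sigma\|P_{N_1}a\|_{L^4_TL^\infty}.
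\]
We take the $\ell^2_N$ norm and apply Young's inequality, using \eqref{back} for the part of $a$ in $L^\infty_T\cC^{r-1}$.
\end{proof}

The right-hand side of the next estimate contains no $S^{1/2}_\om$ norm. This is what makes unconditional uniqueness accessible.

\begin{prop}[Nonresonant interactions]\label{prop_nr}
We have
\[
 \|\cI\cN_0(a,b,c)\|_{S^{1/2}_\om}\les T^{1/8}\|a\|_{Z_\om+\cB}\|b\|_{Z_\om}\|c\|_{Z_\om+\cB}.
\]
\end{prop}

\begin{proof}
We may assume that $b$ lies in the unit ball of $Z_\om$, and that each of $a,c$ lies in the unit ball of $Z_\om$ or of $\cB$.

\smallskip\noindent\underline{Case 1: $N\le T^{-1/2}$.}
On these frequencies, $T^{1/2}J_x$ is uniformly bounded on every $L^p$. So \eqref{NG} holds for $T^{1/2}J_x$ applied to this part of $\cN_0$. By \eqref{stri2} and H\"older's inequality in time, its contribution is $\les T^{-1/2}T^{5/8}=T^{1/8}$.

\smallskip\noindent\underline{Case 2: $N>T^{-1/2}$.}
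By symmetry we restrict to $N_3\le N_1$, so that $32N_3\le N\wedge N_2$. Any $m\in C_c^\infty(\R^3)$ can be written as
\[
 m(\xi_1,\xi_2,\xi_3)=\int_{\R^3} k(y)e^{-i(\xi_1y_1-\xi_2y_2+\xi_3y_3)}dy
\]
with a Schwartz function $k$. For bounded functions $f_j$, we set
\[
 \Lambda_m(f_1,f_2,f_3)(x)=\int_{\R^3}k(y)f_1(x-y_1)\overline{f_2(x-y_2)}f_3(x-y_3)dy .
\]
This operator satisfies H\"older's inequality with constant $\|k\|_{L^1}$. Take $(f_1,f_2,f_3)=(P_{N_1}a,P_{N_2}b,P_{N_3}c)$. The product rule in $t$ and integration by parts in $y$ give
\begin{equation}\label{NF}
\begin{aligned}
 \cL\Lambda_m(f_1,f_2,f_3)&=\Lambda_{i\Omega m}(f_1,f_2,f_3)+\Lambda_m(\cL f_1,f_2,f_3)\\
 &\quad+\Lambda_m(f_1,\cL f_2,f_3)+\Lambda_m(f_1,f_2,\cL f_3).
\end{aligned}
\end{equation}
We choose
\[
 m=-\frac{\xi_2}{\Omega}\,\tilde\phi_N(\xi)\tilde\phi_{N_2}(\xi_2)\tilde\phi_{N_3}(\xi_3),\qquad
 E_\bN(a,b,c):=P_N\Lambda_m(f_1,f_2,f_3).
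\]
Then $P_N\Lambda_{i\Omega m}(f_1,f_2,f_3)=\cN_\bN(a,b,c)$.

On the support of $m$ we have $|\xi-\xi_3|\ge N/8$ and $|\xi_2-\xi_3|\ge N_2/8$. Regard $Nm$ as a function of $(\xi/N,\xi_2/N_2,\xi_3/N_3)$. By \eqref{Omega}, it is supported in $[-4,4]^3$, and each of its derivatives is bounded uniformly in $\bN$. The $L^1$ norm of an inverse Fourier transform is unchanged by invertible linear changes of variables. Therefore $\|k\|_{L^1}\les N^{-1}$, and both $(NE_\bN)$ and $(J_xE_\bN)$ are admissible families.

We apply $\cI P_N$ to \eqref{NF} and sum over $\bN$. For each $N$ the sums converge absolutely, by Lemma \ref{lem_prod}. The contribution of Case 2 is thus equal to
\begin{multline}\label{NF2}
 E(a,b,c)(t)-U(t)E(a,b,c)(0)\\
 -\cI\big[E(\cL a,b,c)+E(a,\cL b,c)+E(a,b,\cL c)\big].
\end{multline}
By \eqref{Pi2}, we have $\|E^N(a,b,c)(t)\|_{L^2}\les\om_N^{-1}N^{-5/4}$ for every $t$. By Bernstein's inequality, the first line of \eqref{NF2} is bounded in $S^{1/2}_\om$ by a constant times
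\[
 \Big(\sum_{N>T^{-1/2}}N^{-1/2}\Big)^{1/2}\les T^{1/8}.
\]

Next we claim that $\|J_xE(\cL a,b,c)\|_{L^{8/5}_TG_\om}\les1$. If $a\in Z_\om$, this follows from \eqref{Pi1} with $f=\cL a$, since $\frac12+\frac1{16}+\frac1{16}=\frac58$. If $a\in\cB$, the same argument handles the part of $\cL a$ in $L^\infty_TH^s\subset L^2_TG_\om$. For the part in $L^\infty_T\cC^{r-1}$, we apply \eqref{Pi1} with $f=b$ instead. The terms with $\cL b$ and $\cL c$ obey the same bound, for the same reasons. Since $\frac34-\frac58=\frac18$, estimate \eqref{stri2} shows that the second line of \eqref{NF2} is $O(T^{1/8})$ in $S^{1/2}_\om$.
\end{proof}

Combining \eqref{NG} with the last two propositions, we obtain
\begin{equation}\label{tri}
 \|\cI\cN(a,b,c)\|_{X_\om}\les T^{1/8}\|a\|_{X_\om+\cB}\|b\|_{X_\om}\|c\|_{X_\om+\cB}.
\end{equation}

\section{Well-Posedness in the Case $\la=0$}\label{sec_zero}

In this section $\bp=(0,\mu,\nu)$. We denote the background by $\vp$ and the unknown by $w$, and we put $W=\vp+w$. Equation \eqref{eq2} becomes
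\begin{equation}\label{eq_w}
 \cL w=\mu\cN(W,w,W)+Q(w)-\Psi,
\end{equation}
where
\[
 Q(w)=\mu(W^2-\vp^2)\p_x\bar\vp+i\nu(|W|^4W-|\vp|^4\vp).
\]
This is a polynomial in $w,\bar w$ of degree at most five, with no constant term and with coefficients in $L^\infty_T\cC^{r-1}$. By \eqref{prod1}, \eqref{prod3} and H\"older's inequality in time,
\begin{equation}\label{Q}
 \|Q(w_1)-Q(w_2)\|_{L^2_TH_\om}\le C(K)T^{3/16}\Big(1+\sum_{j=1}^2\|w_j\|_{L^{16}_TA_\om}\Big)^4\|w_1-w_2\|_{L^{16}_TA_\om}.
\end{equation}

\begin{lem}\label{lem_reg}
Every solution of \eqref{eq_w} belongs to $X$ on a sufficiently short interval $[0,T]$.
\end{lem}

\begin{proof}
We take $\eta=0$. By Proposition \ref{prop_stri}, $w\in L^\infty_TH^{1/2}\cap L^{16}_TA\cap S^{1/16}$. Then \eqref{NG} and \eqref{Q} give $\cL w\in L^2_TG$, so $w\in Z$. It remains to show that $w\in S^{1/2}$.

We write Duhamel's formula as $w=y+\mathcal Tw$, where
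\begin{align*}
 \mathcal Tz&=\mu\cI\big[\cN_1(z,w,W)+\cN_3(W,w,z)\big],\\
 y&=U(t)w(0)+\cI[Q(w)-\Psi]\\
 &\quad+\mu\cI\big[\cN_0(W,w,W)+\cN_1(\vp,w,W)+\cN_3(W,w,\vp)\big].
\end{align*}
By \eqref{stri2}, \eqref{Q} and Propositions \ref{prop_res} and \ref{prop_nr}, we have $y\in S^{1/2}$. By Proposition \ref{prop_res}, the linear operator $\mathcal T$ has norm at most $1/2$ on both $S^{1/16}$ and $S^{1/2}$, provided that $T$ is small in terms of $K$ and $\|w\|_{L^\infty_TH^{1/2}}$. The equation $z=y+\mathcal Tz$ therefore has exactly one solution in $S^{1/16}$, and this solution lies in $S^{1/2}$. Since $w\in S^{1/16}$ solves it, the lemma follows.
\end{proof}

\begin{prop}\label{prop_wp}
Theorem \ref{thm1} holds when $\la=0$. Moreover, for a fixed background the flow map is Lipschitz on $H^s$-bounded sets of data, and
\begin{equation}\label{nearlin}
 \|w(t)-U(t)w_0\|_{H^s}\le C(K,R,\|w_0\|_{H^s})\,t^{1/8},\qquad0\le t\le T .
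\end{equation}
\end{prop}

\begin{proof}
Let $\Gamma w=U(t)w_0+\cI[\mu\cN(W,w,W)+Q(w)-\Psi]$. By \eqref{stri2}, \eqref{tri} and \eqref{Q}, we have $\|\Gamma0-U(t)w_0\|_{X_\om}\les T^{1/2}K$ and
\begin{equation}\label{contr}
 \|\Gamma w_1-\Gamma w_2\|_{X_\om}\le C(K)T^{1/8}(1+\|w_1\|_{X_\om}+\|w_2\|_{X_\om})^4\|w_1-w_2\|_{X_\om}.
\end{equation}

\smallskip\noindent\underline{Step 1. Local existence.}
Choose $\eta\in(0,1]$ with $\eta\|w_0\|_{H^s}\le1$, so that $\|w_0\|_{H_\om}\les R+1$. Then $\Gamma$ is a $\frac12$-contraction on a ball of radius $C(1+K+R)$ in $X_\om$, for some $T=T(K,R)$ that does not depend on $\eta$. Its fixed point lies in $C_TH^s\cap L^4_TL^\infty$ and solves \eqref{eq_w}. One value of $\eta$ serves for a whole bounded subset of $H^s$, which gives the Lipschitz bound. Applying the two estimates above on $[0,t]$ gives \eqref{nearlin}.

\smallskip\noindent\underline{Step 2. Uniqueness.}
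Suppose that two solutions agree at a time $t_0<T'$, which we translate to $0$. By Lemma \ref{lem_reg}, both are fixed points of $\Gamma$ in $X$ on a short interval. Their norms do not increase when the interval shrinks. So \eqref{contr} with $\eta=0$ shows that they agree on a shorter interval. Since solutions are continuous in $L^2$, they agree on all of $[0,T']$.

\smallskip\noindent\underline{Step 3. Continuous dependence.}
Let $(w_{0,n},\vp_n,\Psi_n)$ converge as in Theorem \ref{thm1}. Let $\Gamma_n$ be the corresponding maps and $w_n$ their fixed points, with a common $\eta>0$. Then
\[
 \|w_n-w\|_{X_\om}\le2\|\Gamma_nw-\Gamma w\|_{X_\om}.
\]
Dominated convergence gives $P_{\le M}w\to w$ in $X_\om$, and \eqref{contr} is uniform in $n$. So it suffices to prove that $\Gamma_nz\to\Gamma z$ in $X_\om$ for $z=P_{\le M}w$ with $M$ fixed. The nonlinearity in $\Gamma_nz$ is a finite sum of terms $q(\vp_n,\bar\vp_n,\p_x\bar\vp_n)f$, where $q$ is a polynomial and $f\in C_TH^s$ does not depend on $n$. These terms converge in $L^2_TH^s$ by Lemma \ref{lem_conv}. We conclude by \eqref{stri2}.
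\end{proof}

\section{The Gauge Transformation with Unbounded Phase}\label{sec_gauge}

For $\de\in\R$, we set
\[
 \bp^\de=\Big(\la+2\de,\ \mu+2\de,\ \nu+\de^2+\frac\de2(3\mu-\la)\Big).
\]
Note that $(\bp^\de)^{-\de}=\bp$.

\subsection{Local Identities}

\begin{lem}\label{lem_local}
Let $v\in\fA$ satisfy $\cL v=F_\bp(v)+f$ with $f\in L^\infty_TL^2$. Then
\begin{equation}\label{cons}
 \p_t|v|^2=\p_xj_\bp(v)+2\RE(\bar vf).
\end{equation}
Suppose further that $\Theta$ is real valued and continuous, and that
\[
 \p_x\Theta=|v|^2+\alpha,\qquad\p_t\Theta=j_\bp(v)+\beta,\qquad\alpha,\beta\in L^\infty_TH^1 .
\]
Then $V=e^{i\de\Theta}v$ belongs to $\fA$, and
\begin{align}
 j_{\bp^\de}(V)&=j_\bp(v)-2\de\alpha|v|^2,\label{jV}\\
 \cL V-F_{\bp^\de}(V)&=e^{i\de\Theta}\big[f+2\de\alpha\p_xv+\de\big(i\beta+\p_x\alpha+i\de\alpha^2\big)v\notag\\
 &\qquad\qquad+i\de(2\de+\mu-\la)\alpha|v|^2v\big].\label{LV}
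\end{align}
\end{lem}

\begin{proof}
Let $\mathfrak M$ be the linear span of $L^2_TL^2_{\rm loc}$ and of the distributions $a\p_xb$ with $a,b\in\fA$. Each $m\in\mathfrak M$ extends by continuity from test functions to the elements of $\fA$ with bounded support in $x$. Thus $\mathfrak M$ is an $\fA$-module, with $c(a\p_xb)=(ca)\p_xb$.

Let $g^{(n)}$ denote the convolution of $g$ in $x$ with an even, compactly supported, smooth approximate identity. If $c_n\to c$ in $\fA$ and $\theta$ is a test function, then $(c_n\theta)^{(n)}\to c\theta$ in $\fA$, with supports in a fixed bounded set. Hence
\begin{equation}\label{moll}
 c_nm^{(n)}\to cm\quad\text{in }\cD'\qquad\text{for every }m\in\mathfrak M .
\end{equation}

The distributions $\cL v$, $\p_xv$, $\p_t\Theta$ and $\p_x^2\Theta$ belong to $\mathfrak M$. So $v^{(n)}$ and $\Theta^{(n)}$ are smooth in $x$ and absolutely continuous in $t$. They therefore satisfy the identities
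\begin{align*}
 \p_t|v|^2&=-2\p_x\IM(\bar v\p_xv)+2\RE(\bar v\cL v),\\
 \cL(e^{i\de\Theta}v)&=e^{i\de\Theta}\big[\cL v+2\de\p_x\Theta\,\p_xv+\big(i\de\p_t\Theta+\de\p_x^2\Theta+i\de^2(\p_x\Theta)^2\big)v\big].
\end{align*}
We have $v^{(n)}\to v$ and $\p_x\Theta^{(n)}\to\p_x\Theta$ in $\fA$. Also, $e^{i\de\Theta^{(n)}}\to e^{i\de\Theta}$ in $L^p_TH^1_{\rm loc}$ for all $p<\infty$, and hence in $\fA$. By \eqref{moll}, both identities hold for $v$ and $\Theta$ themselves.

The rest is algebra, justified by the Leibniz rule in $\fA$. The identity $2\RE(\bar vF_\bp(v))=\frac{\la+\mu}2\p_x|v|^4$ gives \eqref{cons}. The identity $\IM(\bar V\p_xV)=\IM(\bar v\p_xv)+\de|v|^2\p_x\Theta$ gives \eqref{jV}. Finally, \eqref{LV} follows from the formula for $\cL(e^{i\de\Theta}v)$ together with
\begin{align*}
 ij_\bp(v)+\p_x|v|^2&=2v\p_x\bar v+i\frac{\la+\mu}2|v|^4,\\
 F_{\bp^\de}(V)&=e^{i\de\Theta}\big[F_{\bp^\de}(v)+i\de(\la-\mu)|v|^2v\,\p_x\Theta\big].\qedhere
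\end{align*}
\end{proof}

\subsection{Transformation of Backgrounds and Solutions}

\begin{defn}
Let $\psi$ be a background for $\bp$. A \textit{phase} for $\psi$ is a real continuous function $\Theta$ on $[0,1]\times\R$ such that
\begin{align*}
 \alpha&:=\p_x\Theta-|\psi|^2\in C([0,1];H^{r+1}),\\
 \beta&:=\p_t\Theta-j_\bp(\psi)\in L^\infty([0,1];H^{s+1}).
\end{align*}
\end{defn}

\begin{prop}\label{prop_gauge}
Let $\Theta$ be a phase for a background $\psi$, and let $\vp=e^{i\de\Theta}\psi$.

\textup{(i)} The function $\vp$ is a background for $\bp^\de$. Its size is bounded in terms of $\de$, the size of $\psi$ and the norms of $\alpha,\beta$. Moreover, $\Theta$ is a phase for $\vp$, with $(\alpha,\beta)$ replaced by $(\alpha,\beta+2\de\alpha|\psi|^2)$.

\textup{(ii)} Let $u$ be a solution of \eqref{eq2} on $[0,T]$ and let $v=\psi+u$. Suppose that $\zeta_0\in H^1$ is real valued and $\zeta_0'=|v(0)|^2-\p_x\Theta(0)$. Define
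\begin{align}
 \zeta(t)&=\zeta_0+\int_0^t\big(j_\bp(v)-j_\bp(\psi)-\beta\big)dt',\label{zeta}\\
 \cG_\de u&=e^{i\de(\Theta+\zeta)}v-\vp=e^{i\de\Theta}\big[u+(e^{i\de\zeta}-1)(\psi+u)\big].\label{G}
\end{align}
Then $\cG_\de u$ is a solution of \eqref{eq2} for $(\bp^\de,\vp)$. We have $\cG_{-\de}\cG_\de u=u$, where $\cG_{-\de}$ is formed with the same $\Theta$ and $\zeta_0$. If $u\in C_TH^s$, then $\cG_\de u\in C_TH^s$.

\textup{(iii)} Consider a sequence of such objects. Suppose that $\psi_n\rightsquigarrow\psi$ in $\cC^r$, that $\Theta_n\to\Theta$ locally uniformly, and that
\[
 (\alpha_n,\beta_n,\zeta_{0,n},u_n)\to(\alpha,\beta,\zeta_0,u)\quad\text{in }C_TH^{r+1}\times L^2_TH^{s+1}\times H^1\times C_TH^s .
\]
Then $\cG_\de u_n\to\cG_\de u$ in $C_TH^s$.
\end{prop}

\begin{proof}
(i) By \eqref{exp}, $e^{i\de\Theta}$ and $\vp$ belong to $L^\infty_t\cC^r$. We apply Lemma \ref{lem_local} with $(v,f)=(\psi,\Psi)$. Each term on the right-hand side of \eqref{LV} is a function in $L^\infty_tH^s$ times a function in $L^\infty_t\cC^{r-1}$. By \eqref{prod3}, $\vp$ is a background. The last claim is \eqref{jV}.

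(ii) We have
\begin{equation}\label{jdiff}
 j_\bp(v)-j_\bp(\psi)=-2\IM\big(\bar u\p_xu+\p_x(\bar\psi u)+2\bar u\p_x\psi\big)+\frac{\la+\mu}2(|v|^4-|\psi|^4).
\end{equation}
By \eqref{prod4} this lies in $L^\infty_TH^{-1}$, so $\zeta$ is Lipschitz with values in $H^{-1}$. Next we claim that
\begin{equation}\label{zetax}
 \p_x\zeta=|v|^2-\p_x\Theta=|u|^2+2\RE(\bar\psi u)-\alpha .
\end{equation}
The right-hand side belongs to $C_TL^2$, since $u\in C_TH^{1/4}\subset C_TL^4$. The two sides agree at $t=0$, and by \eqref{cons} they have the same time derivative. This proves \eqref{zetax}, and hence $\zeta\in C_TH^1$.

Now \eqref{G}, \eqref{prod2} and \eqref{prod3} show that $\cG_\de u\in L^\infty_TH^{1/2}\cap C_TL^2$. Since $|\cG_\de u|\le|u|+2|\psi|$, Proposition \ref{prop_stri} gives $\cG_\de u\in L^4_TL^\infty$.

The function $\Phi=\Theta+\zeta$ is continuous, with $\p_x\Phi=|v|^2$ and $\p_t\Phi=j_\bp(v)$. By Lemma \ref{lem_local}, $W=e^{i\de\Phi}v$ satisfies $\cL W=F_{\bp^\de}(W)$ and $j_{\bp^\de}(W)=j_\bp(v)$. Hence $\cG_\de u$ is a solution. The integrand in \eqref{zeta} equals $j_\bp(v)-\p_t\Theta$, and $|W|=|v|$. So $\cG_\de u$ gives rise to the same $\zeta$ as $u$ does, and $\cG_{-\de}\cG_\de u=u$.

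If $u\in C_TH^s$, the right-hand side of \eqref{zetax} lies in $C_TH^{(s-1)\vee0}$. Therefore $\zeta\in C_TH^{s\vee1}$, and \eqref{G} gives $\cG_\de u\in C_TH^s$.

(iii) By \eqref{jdiff}, \eqref{prod4} and Lemma \ref{lem_conv}, $\zeta_n\to\zeta$ in $C_TH^{-1}$. By \eqref{zetax} and the same lemma, $\p_x\zeta_n\to\p_x\zeta$ in $C_TH^{(s-1)\vee0}$. Hence $e^{i\de\zeta_n}-1\to e^{i\de\zeta}-1$ in $C_TH^{s\vee1}$. Also, $e^{i\de\Theta_n}\rightsquigarrow e^{i\de\Theta}$ in $\cC^r$ by \eqref{exp}. We conclude from \eqref{G}, \eqref{prod2} and Lemma \ref{lem_conv}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec_proof}

From now on $\de=-\la/2$, so that Proposition \ref{prop_wp} applies to $\bp^\de$.

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u_0\in H^s$ with $\|u_0\|_{H^{1/2}}\le R$, and let $v_0=\psi(0)+u_0$.

\smallskip\noindent\underline{Step 1. Choice of the phase.}
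Put
\[
 d=|u_0|^2+2\RE(\overline{\psi(0)}u_0)\in H^{(s-1)\vee0},\qquad h=2\RE(\bar\psi\Psi)\in L^\infty_tH^s .
\]
The operator $\p_x^{-1}(1-P_1)$ maps $H^\sigma$ to $H^{\sigma+1}$ and preserves real functions. We define
\begin{gather*}
 \alpha(t)=P_1d-\int_0^tP_1h\,dt',\qquad\beta=\p_x^{-1}(1-P_1)h,\qquad\zeta_0=\p_x^{-1}(1-P_1)d,\\
 \Theta(t,x)=\int_0^x\big(|\psi|^2+\alpha\big)(0,y)dy+\int_0^t\big(j_\bp(\psi)+\beta\big)(t',x)dt' .
\end{gather*}
Applying \eqref{cons} to $\psi$, we find
\[
 \p_x(j_\bp(\psi)+\beta)=\p_t|\psi|^2-P_1h=\p_t(|\psi|^2+\alpha).
\]
Hence $\p_x\Theta=|\psi|^2+\alpha$, and $\Theta$ is a phase for $\psi$. Moreover, $\zeta_0\in H^{s\vee1}$ and $\zeta_0'=d-\alpha(0)=|v_0|^2-\p_x\Theta(0)$. We set
\begin{equation}\label{w0}
 \vp=e^{i\de\Theta}\psi,\qquad w_0=e^{i\de\Theta(0)}\big[u_0+(e^{i\de\zeta_0}-1)v_0\big]\in H^s .
\end{equation}
Since $\|d\|_{L^2}\le C(K,R)$, both the size of $\vp$ and the norm $\|w_0\|_{H^{1/2}}$ are bounded by a constant $C(K,R)$.

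\smallskip\noindent\underline{Step 2. Local existence.}
Proposition \ref{prop_wp} provides $T=T(K,R)$ and a solution $w\in C_TH^s$ for $(\bp^\de,\vp)$ with $w(0)=w_0$. Since $|\vp(0)+w_0|=|v_0|$, Proposition \ref{prop_gauge}(ii) applies to $w$ with the same $\Theta$ and $\zeta_0$. Thus $u=\cG_{-\de}w\in C_TH^s$ solves \eqref{eq2}, and $u(0)=u_0$. By Proposition \ref{prop_stri}, $u\in L^4_TL^\infty$.

\smallskip\noindent\underline{Step 3. Uniqueness.}
Let $u_1,u_2$ be solutions with the same initial value. The construction of $\Theta$ and of $\zeta_0\in H^1$ in Step 1 only needs this value to lie in $H^{1/2}$. Then $\cG_\de u_1$ and $\cG_\de u_2$ solve the same equation with the same initial value. They coincide by Proposition \ref{prop_wp}. Applying $\cG_{-\de}$, we get $u_1=u_2$.

\smallskip\noindent\underline{Step 4. Continuous dependence.}
We carry out Step 1 for each pair $(\psi_n,u_{0,n})$. By Lemma \ref{lem_conv}, $d_n\to d$ in $H^{(s-1)\vee0}$ and $h_n\to h$ in $L^2_tH^s$. Therefore
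\[
 \alpha_n\to\alpha\ \text{ in }C_tH^{r+1},\qquad\beta_n\to\beta\ \text{ in }L^2_tH^{s+1},\qquad\zeta_{0,n}\to\zeta_0\ \text{ in }H^{s\vee1}.
\]
The formula for $\Theta$ shows that $\Theta_n\to\Theta$ locally uniformly. Hence $e^{i\de\Theta_n}\rightsquigarrow e^{i\de\Theta}$ and $\vp_n\rightsquigarrow\vp$ in $\cC^r$. By \eqref{w0}, \eqref{LV} and Lemma \ref{lem_conv}, we have $w_{0,n}\to w_0$ in $H^s$ and
\[
 \cL\vp_n-F_{\bp^\de}(\vp_n)\to\cL\vp-F_{\bp^\de}(\vp)\quad\text{in }L^2_tH^s .
\]
Proposition \ref{prop_wp} gives $w_n\to w$ in $C_TH^s$. Finally, $\alpha_n|\psi_n|^2\to\alpha|\psi|^2$ in $L^2_tH^{s+1}$. So Proposition \ref{prop_gauge}(iii) applies to $\cG_{-\de}$, and $u_n\to u$ in $C_TH^s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

As in \cite{Gal,MT}, we split the datum into a smooth part and a decaying part.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\psi=P_1v_0$ and $u_0=(1-P_1)v_0\in H^s$. Then $\psi\in L^\infty$ and $\psi'\in H^k$ for all $k$. Since $\nu=0$, every term of $\Psi=-i\psi''-F_\bp(\psi)$ contains a derivative of $\psi$. So $\psi$ is a background of size $C(R)$, and $\|u_0\|_{H^{1/2}}\les R$. The map $v_0\mapsto(\psi,\Psi,u_0)$ is continuous from $\cY^s$ to $(\cC^r\cap\cY^s)\times H^s\times H^s$. Existence and continuous dependence thus follow from Theorem \ref{thm1}.

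Now let $v$ be any solution in the stated uniqueness class. We have $F_\bp(P_1v)\in L^\infty_TL^2$. Applying \eqref{weakF} to the pair $(P_1v,(1-P_1)v)$, without the last factor if $\la=2\mu$, we obtain $F_\bp(v)\in L^1_TH^{-1}$. Hence $\p_tv\in L^1_TH^{-3/2}$ and $v-v_0\in L^\infty_TH^{-3/2}$. Since also $\p_x(v-v_0)\in L^\infty_TH^{-1/2}$, we get $v-\psi\in L^\infty_TH^{1/2}$. So $v-\psi$ is a solution of \eqref{eq2}, and uniqueness follows from Theorem \ref{thm1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

In part (ii), a small long wave changes the phase of a fast wave packet. Koch and Tzvetkov \cite{KT2} used this mechanism for the Benjamin--Ono equation.

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) We write
\[
 F_\bp(v)=\frac\la2\p_x(|v|^2v)+\Big(\mu-\frac\la2\Big)v^2\p_x\bar v+i\nu|v|^4v .
\]
By \eqref{prod3} and \eqref{prod4}, the difference $F_\bp(\psi+u)-F_\bp(\psi)-(\mu-\la/2)u^2\p_x\bar u$ tends to $0$ in $H^{-1}$ as $u\to0$ in $H^{1/2}$. So it suffices to find $u_n\in C_c^\infty((-1,1))$ with $u_n\to0$ in $H^{1/2}$ and $|\int u_n^2\p_x\bar u_n\,dx|\to\infty$.

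Since $H^{1/2}\not\subset L^\infty_{\rm loc}$, there is a real $a\in C_c^\infty((-1,1))$ with $\|a\|_{H^{1/2}}\le1/n$ and $a\ge n^3$ on some open interval $I$. Take a real $b\in C_c^\infty(I)$ with $\|b\|_{L^2}=1/n$, and let $u=a+k^{-1/2}e^{ikx}b$. Then
\[
 \limsup_{k\to\infty}\|u\|_{H^{1/2}}\les\frac1n,\qquad\lim_{k\to\infty}\int u^2\p_x\bar u\,dx=-2i\int ab^2dx .
\]
Since $\int ab^2dx\ge n$, we obtain $u_n$ by taking $k$ large.

(ii) Choose Schwartz functions $b\ne0$ and $q$ with compactly supported Fourier transforms, such that $\|b\|_{L^2}$ is small, $q$ is real, and $2\de\int_0^2q\,dx=\pi$. For $\iota\in\{0,1\}$, let
\[
 u_{0,n}^\iota=e_n+\iota\,n^{-1}q(x/n),\qquad e_n=n^{-2s}e^{in^2x}b(x).
\]
For large $n$ these data lie in the given ball, and $\|u^1_{0,n}-u^0_{0,n}\|_{H^s}\les n^{-1/2}$. We compare the two solutions at the time $t_n=1/n$. We drop the index $\iota$, and $o(1)$ denotes a term that tends to $0$ in $H^s$.

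In Step 1 of the proof of Theorem \ref{thm1}, we now have $h=\beta=0$. For large $n$,
\[
 \alpha_n=2\iota\,n^{-1}q(x/n)+P_1|u_{0,n}|^2,\qquad\Theta_n=x+\frac{\la+\mu}2t+\int_0^x\alpha_ndy .
\]
The functions $m_n=\exp(i\de\int_0^x\alpha_ndy)$ are bounded in $\cC^r$. Since $\|P_1|u_{0,n}|^2\|_{L^1}\to0$, we have
\begin{equation}\label{mn}
 m_n\to1\quad\text{and}\quad m_n(\cdot+2n)\to(-1)^\iota\quad\text{locally uniformly}.
\end{equation}

The data are bounded in $H^s$ and tend to $0$ in $L^2$. By interpolation and \eqref{prod2}, $d_n\to0$ in $H^{(s-1)\vee0}$. Hence $\zeta_{0,n}\to0$ in $H^{s\vee1}$. We use the bound $\|n^{-2s}e^{in^2x}f\|_{H^s}\les\|f\|_{H^s}$ together with \eqref{w0}, \eqref{mn} and Lemma \ref{lem_conv}. This gives $w_{0,n}=e^{i\de x}e_n+o(1)$.

Next we apply \eqref{nearlin} and the identity $U(t)(e^{ikx}b)=e^{ikx-ik^2t}(U(t)b)(x-2kt)$ with $k=n^2+\de$. We obtain
\[
 w_n(t_n)=e^{i\de x}\tilde e_n+o(1),\qquad\tilde e_n:=e^{-ik^2/n}n^{-2s}e^{in^2x}b(x-2n).
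\]
In particular, $w_n(t_n)$ is bounded in $H^s$ and tends to $0$ in $L^2$. So \eqref{zetax}, written for $(\vp_n,w_n)$, shows that $\p_x\zeta_n(t_n)\to0$ in $H^{(s-1)\vee0}$. Also, $\|\zeta_n(t_n)-\zeta_{0,n}\|_{H^{-1}}=O(t_n)$ by \eqref{zeta} and \eqref{jdiff}. Thus $\zeta_n(t_n)\to0$ in $H^{s\vee1}$. Since $u_n=\cG_{-\de}w_n$, we deduce from \eqref{G} and \eqref{mn} that
\[
 u_n(t_n)=e^{-i\de\Theta_n(t_n)}w_n(t_n)+o(1)=(-1)^\iota\tilde e_n+o(1).
\]
The function $\tilde e_n$ does not depend on $\iota$. Therefore
\[
 \liminf_{n\to\infty}\|u^1_n(t_n)-u^0_n(t_n)\|_{H^s}\gtrsim\|b\|_{L^2}>0,
\]
and the flow map is not uniformly continuous.
\end{proof}

\end{document}
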